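\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathsf H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\,\mathrm d}
\newcommand{\CLS}{C_{\mathsf{LSI}}}
\newcommand{\CP}{C_{\mathsf{PI}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
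\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Polynomial log-Sobolev inequalities, uniform in $N$, for the\\
mean-field Langevin dynamics of homogeneous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the stationary law of noisy gradient descent on a two-layer
network with $2$-homogeneous neurons satisfies a log-Sobolev inequality uniformly
in the width $N$. For smooth neurons, and for ReLU neurons with regular inputs and
both layers trained, it always does. For wide networks the constant is then
\emph{polynomial} in the inverse temperature, with degree of the optimal order,
whereas the known bounds under linear convexity are exponential. For ReLU networks
on arbitrary data there is a critical dimension: the inequality holds at every
temperature up to input dimension four, and can fail from dimension five on,
although the energy is convex.
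\end{abstract}

\section{Introduction}

This paper is about the speed at which a wide two-layer network, trained with
weight decay and a small amount of noise, reaches equilibrium. A neuron with
parameter $\theta\in\R^d$, $d\ge2$, computes an element $\phi(\theta)$ of a
separable Hilbert space $\HH$. Given a convex risk $R:\HH\to\R$ and $\lambda>0$,
the energy of a law $\nu\in\cP_2(\R^d)$ and its first variation are
\begin{equation}\label{eq:energy}
\cF(\nu)=R(f_\nu)+\frac\lambda2\int|\theta|^2\D\nu,\qquad
\delta\cF(\nu,\theta)=\ip{\nabla R(f_\nu),\phi(\theta)}+\frac\lambda2|\theta|^2,
\qquad f_\nu:=\int\phi\D\nu .
\end{equation}
Let $\rho_{\theta^{1:N}}$ be the empirical measure of $N$ neurons. At temperature
$\tau>0$, the particle dynamics and its stationary law are
\begin{equation}\label{eq:gibbs}
\mathrm d\theta^i_t=-\nabla\delta\cF(\rho_{\theta_t^{1:N}},\theta^i_t)\D t
+\sqrt{2\tau}\D\mathsf B^i_t,\qquad
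\mu^{1:N}\propto\exp\Bigl(-\frac N\tau\,\cF(\rho_{\theta^{1:N}})\Bigr).
\end{equation}
For a probability measure $m$ put $\cD_m(g)=\int|\nabla g|^2\D m$, and let
$\CLS(m)$ and $\CP(m)$ be the best constants in
\[
\ent_m g^2\le2\CLS(m)\,\cD_m(g),\qquad \operatorname{var}_m g\le\CP(m)\,\cD_m(g).
\]
Along \eqref{eq:gibbs}, the relative entropy to $\mu^{1:N}$ decays at rate
$2\tau/\CLS(\mu^{1:N})$ from every initial law. One therefore wants a bound on
$\CLS(\mu^{1:N})$ that does not grow with $N$. Since minimizing $\cF$ accurately
requires small $\tau$, the bound should also grow slowly with $1/\tau$.

\paragraph{Prior work.}
Exponential convergence of the mean-field limit under linear convexity is due to
\cite{NWS22,Chi22}. Log-Sobolev inequalities uniform in $N$ were obtained by Kook
et al.\ \cite{KZCEL24}, by Wang \cite{Wan24}, and by Chewi, Nitanda and Zhang
\cite{CNZ24}, whose paper is our starting point. They were extended past convexity
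in \cite{Mon24,BBD25}. For a class of models, Monmarch\'e \cite{Mon26} has recently
derived them from a Polyak--\L ojasiewicz inequality for the free energy, as
conjectured in \cite{DGPS23}.

This theory has two limitations for neural networks. Its constants are inherited
from one-particle measures such as $\exp(-\delta\cF(\nu,\cdot)/\tau)$, and the
available estimates for these are exponential in $1/\tau$. It also needs these
measures to exist, which is usually arranged by freezing or clipping the second
layer. If both layers of a ReLU network are trained, then
$\exp(-\delta\cF(\delta_0,\cdot)/\tau)$ has infinite mass unless the zero network
already minimizes $\cF$. Wang, Mousavi-Hosseini and Chizat \cite{WMC24} showed
that the standard hypotheses fail for a broad class of such parametrizations. They
turned to a bilevel dynamics, for which they found a polynomial local rate for
learning one neuron. Homogeneity is known to help \emph{optimization} at infinite
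width: see \cite{CB18}, and \cite{WLLM19} for a polynomial rate when neurons are
randomly re-initialized. These results do not concern the mixing of
\eqref{eq:gibbs}.

\paragraph{Our result and approach.}
We assume that $\phi$ is $2$-homogeneous, like the weight decay. Then the wells of
$\delta\cF(\nu,\cdot)$ are joined through the origin, and the only barriers between
them are entropic. We characterize the models for which $\CLS(\mu^{1:N})$ is
bounded in $N$ (Theorem~\ref{thm:general}). Under a mild regularity condition we
prove a bound $\tau^{-O(d)}$ (Theorem~\ref{thm:poly}). To our knowledge this is the
first uniform-in-$N$ log-Sobolev inequality for a general class of nonlinear
networks that is polynomial in $1/\tau$. For ReLU networks on finite data we find
that uniformity can fail (Theorem~\ref{thm:relu}).

The proof splits configuration space in two. Where the one-particle measures are
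well behaved, we adapt the Bochner argument of \cite{Wan24,GLWZ22} and the
conditional entropy argument of \cite{CRW22} to unbounded features. Elsewhere we
prove a Hardy inequality with constant of order $1/N$, which takes the place of
the usual hypothesis on those measures.

\paragraph{Notation.}
The letter $C$ denotes universal constants that may change from line to line,
$\BB_r$ is the centered ball of radius $r$, and $|E|$ is the volume of a set $E$.
Test functions are locally Lipschitz and grow at most polynomially, as do their
gradients. Derivatives are taken almost everywhere.

\section{Main results}

\begin{assumption}[Homogeneous neurons]\label{as:hom}
For $s\ge0$, $\phi(s\theta)=s^2\phi(\theta)$. Moreover
$\|\phi(\theta)-\phi(\theta')\|\le L\max(|\theta|,|\theta'|)\,|\theta-\theta'|$.
\end{assumption}

\begin{assumption}[Convex risk]\label{as:risk}
$R$ is convex and nonnegative, $\|\nabla R\|\le B$, and $\nabla R$ is
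$\beta$-Lipschitz.
\end{assumption}

These two assumptions are in force throughout. The next one is used only for
Theorem~\ref{thm:poly}.

\begin{assumption}[No kinks at the bottom]\label{as:kink}
For each $f\in\HH$, let $h=\ip{\nabla R(f),\phi(\cdot)}$ and
$c=\max\{\lambda/2,\,-\min_{|u|=1}h(u)\}$. The square root of the nonnegative
function $h+c|\cdot|^2$ is $\sqrt K$-Lipschitz.
\end{assumption}

\begin{remark}\label{rk:smooth}
A nonnegative function $\psi$ with $K_1$-Lipschitz gradient satisfies
$|\nabla\psi|^2\le2K_1\psi$. So if every $\nabla h$ is $K_0$-Lipschitz,
Assumption~\ref{as:kink} holds with $K=K_0+\lambda$. This covers squared ReLU
neurons, and neurons $|\theta|^2\varphi(\theta/|\theta|)$ with $\varphi$ smooth.
\end{remark}

\begin{example}[ReLU networks with both layers trained]\label{ex:relu}
Let $P$ be any law on data $z=(\xi,\text{label})$, with $\xi$ in the unit ball of
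$\R^k$. Take $\HH=L^2(P)$, $d=k+1$, $\theta=(a,w)\in\R\times\R^k$, and
\[
\phi(\theta)(z)=a\,(w\cdot\xi)_+,\qquad R(f)=\int\ell(f(z),z)\,P(\mathrm dz).
\]
Let $\ell(\cdot,z)$ be convex, nonnegative, $B$-Lipschitz and $\beta$-smooth, as
for the logistic and Huber losses. Assumptions~\ref{as:hom} and~\ref{as:risk} hold
with $L=1$.
\end{example}

All bounds are expressed through
\[
Q:=2+d+\frac{R(0)}\tau+\frac{BL}\lambda+\frac{\beta L^2\tau}{\lambda^2}\;\ge4 .
\]
Call $\pi\in\cP_2(\R^d)$ \emph{self-consistent} if
$\pi\propto\exp(-\delta\cF(\pi,\cdot)/\tau)$. There is at most one such measure.
Indeed, for two of them,
$\KL(\pi\|\pi')+\KL(\pi'\|\pi)=-\tau^{-1}\ip{\nabla R(f_\pi)-\nabla R(f_{\pi'}),
f_\pi-f_{\pi'}}\le0$. Define
\[
\kappa:=\frac2\lambda\min_{|u|=1}\delta\cF(\pi,u)\ \ge0\quad
\text{if a self-consistent $\pi$ exists},\qquad \kappa:=0\quad\text{otherwise}.
\]

\begin{theorem}[General setting]\label{thm:general}
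If $\kappa=0$, then $\CP(\mu^{1:N})\to\infty$ as $N\to\infty$. If $\kappa>0$, then
$\sup_{N\ge1}\CLS(\mu^{1:N})<\infty$. More precisely, with $T=Q/\min(\kappa,1)$,
\[
\CLS(\mu^{1:N})\le\frac\tau\lambda\,T^{Cd}\quad\text{for all }N\ge T^{Cd},
\qquad\text{and}\qquad
\liminf_{N\to\infty}\CLS(\mu^{1:N})\ge\frac\tau{\lambda\kappa}.
\]
\end{theorem}

\begin{theorem}[Polynomial bound]\label{thm:poly}
Suppose that Assumption~\ref{as:kink} also holds, and replace $Q$ by
$Q+K/\lambda$. Then, at every temperature,
\[
\CLS(\mu^{1:N})\le\frac\tau\lambda\,Q^{Cd}\qquad\text{for all }N\ge Q^{Cd}.
\]
The exponent has the right order. For each $d$ and all small $\tau$ there is a
model with $\lambda=2$, and with $L,B,\beta,K,R(0)$ bounded in terms of $d$, for
which $\CP(\mu^{1:N})\ge c_d\,\tau^{1-d/2}$ for all $N$.
\end{theorem}

Thus \eqref{eq:gibbs} relaxes in time $Q^{Cd}/\lambda$. In fixed dimension this is
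polynomial in $1/\tau$ and $1/\lambda$, and it does not depend on the width or on
the number of data points.

\begin{theorem}[ReLU networks]\label{thm:relu}
In the setting of Example~\ref{ex:relu}, the following hold.
\begin{enumerate}
\item[(a)] If $P(|u\cdot\xi|\le t)\le Mt$ for all unit vectors $u$ and all $t>0$,
then Theorem~\ref{thm:poly} applies with $K=C((B+\lambda)^2/\lambda+BM)$.
\item[(b)] If $k\le4$, then $\sup_N\CLS(\mu^{1:N})<\infty$ for every $P$ and every
$\tau$. If $k\le3$, then moreover $\CLS(\mu^{1:N})\le Q^C\tau/\lambda$ for
$N\ge Q^C$.
\item[(c)] For every $k$ and $P$, $\sup_N\CLS(\mu^{1:N})<\infty$ when $\tau$ is
large enough.
\item[(d)] For every $k\ge5$ there is a data set of nine distinct points for which,
with the logistic loss and $\lambda=1/4$, $\CP(\mu^{1:N})\to\infty$ for all small
$\tau$.
\end{enumerate}
\end{theorem}

Parts (c) and (d) exhibit a phase transition for a linearly convex energy. In (d)
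no self-consistent measure exists, because the candidate profiles cannot carry the
second moment that the loss demands. This resembles condensation in the zero-range
process \cite{GSS03}. By (a), a small perturbation of the inputs removes the
transition. If uniform noise of radius $s\le1$ is added to the inputs of any data
set (and they are rescaled to the unit ball), then $M=O(\sqrt k/s)$.

\paragraph{Comparison with \cite{CNZ24,Wan24}.}
For networks, the bound of \cite{CNZ24} is $\exp(O(\tau^{-2}))$ at small $\tau$.
The bound of \cite{Wan24} is at least the log-Sobolev constant of the one-particle
measures. Both treat Lipschitz neurons, so neither covers our models, and our
theorems do not cover theirs. The estimate of \cite{CNZ24} is dimension-free,
holds for all $N$, and comes with a Lipschitz transport map. Our polynomial bound
needs $N\ge Q^{Cd}$; we do not know whether this threshold can be lowered, and we
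do not construct a transport map. As in \cite[Section~2]{CNZ24}, the loss is
Lipschitz and time is continuous.

\section{Technical overview}

\subsection{Normalization}

Substitute $\theta^i=\sqrt{\tau/\lambda}\,x^i$, replace $\phi$ by $\phi/L$, and set
$G(f)=\tau^{-1}R(\tau Lf/\lambda)$. This multiplies $\CLS$ and $\CP$ by
$\lambda/\tau$ and turns $\mu^{1:N}$ into
\[
\mu\propto e^{-U},\qquad U(x)=NG(f(x))+\tfrac12|x|^2,\qquad
f(x)=\frac1N\sum_{i=1}^N\phi(x^i).
\]
Now $\|D\phi(y)\|\le|y|$ and $\|\phi(y)\|\le|y|^2/2$. The function $G\ge0$ is
convex, $d+G(0)\le Q$, $\|\nabla G\|\le Q-1$, and $\nabla G$ is $Q$-Lipschitz. Let
$\cP$ be the closure of the range of $\nabla G$. For $p\in\HH$ define
\[
V_p(y)=\tfrac12|y|^2+\ip{p,\phi(y)},\qquad j(p)=2\min_{|u|=1}V_p(u),\qquad
Z(p)=\int e^{-V_p}.
\]
The function $j$ is concave and $1$-Lipschitz, $\log Z$ is convex and lower
semicontinuous, and $|\nabla V_p(y)|\le Q|y|$ for $p\in\cP$. If $Z(p)<\infty$, then
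$j(p)\ge0$ and we put $\pi_p=e^{-V_p}/Z(p)$. By scaling,
$\int e^{-tV_p}=t^{-d/2}Z(p)$, so $V_p$ has the $\mathrm{Gamma}(d/2)$ law under
$\pi_p$.

A self-consistent measure is a $\pi=\pi_p$ with $p=\nabla G(f_\pi)$, and then
$\kappa=j(p)$. Since $\int V_p\D\pi=d/2$ and
$\ip{p,f_\pi}\ge G(f_\pi)-G(0)\ge-G(0)$, it satisfies
\begin{equation}\label{eq:m2}
\int|y|^2\D\pi\le d+2G(0)\le2Q .
\end{equation}

Write $p(x)=\nabla G(f(x))$, so that $x^i\cdot\nabla_iU(x)=2V_{p(x)}(x^i)$. Let
$f_i=N^{-1}\sum_{l\ne i}\phi(x^l)$ and $p_i=\nabla G(f_i)$. Given the other
particles $x^{-i}$, the law of $x^i$ is $m_i\propto e^{-W_i}$, where
\[
W_i(y)=N\bigl[G(f_i+\phi(y)/N)-G(f_i)\bigr]+\tfrac12|y|^2 .
\]
Convexity and smoothness of $G$ give
\begin{equation}\label{eq:cond}
0\le W_i(y)-V_{p_i}(y)\le\frac{Q|y|^4}{8N},\qquad
\|p(x)-p_i\|\le\frac{Q|x^i|^2}{2N}.
\end{equation}
The maps $s\mapsto U(\sqrt s\,x)$ and $s\mapsto W_i(\sqrt s\,y)$ are convex. Hence
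\begin{equation}\label{eq:radial}
x\cdot\nabla U\ge2(U-U(0))\ge|x|^2-2NG(0),\qquad y\cdot\nabla W_i\ge2W_i .
\end{equation}
Also $|\nabla U|\le Q|x|$ and $|\nabla W_i|\le Q|y|$.

\subsection{Proof outline}

We choose a convex set $\cC\subset\HH$ of fields $p$ for which $e^{-V_p}$ has a
good Poincar\'e constant. Restricting the convex conjugate $G^*$ to a neighborhood
of $\cC$ produces a modified convex energy, all of whose conditional measures are
good. The modified Gibbs measure satisfies a uniform log-Sobolev inequality, and it
is proportional to $\mu$ wherever $p(x)$ is near $\cC$.

Where $p(x)$ is far from $\cC$, we have only a crude log-Sobolev inequality with
defect of order $N$. A Hardy inequality $N\int g^2\D\mu\lesssim\cD_\mu(g)$ on that
region pays for the defect. Section~\ref{sec:loc} shows that these ingredients
suffice.

The Hardy inequality comes from one-particle estimates (Section~\ref{sec:one}).
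Under Assumption~\ref{as:kink}, a bad field has a sublevel set of large volume,
which a particle can enter through the origin without climbing. In general we
combine a weak Poincar\'e inequality, valid for every field, with the monotonicity
of $\nabla G$.

\subsection{Auxiliary results}

We use the following known facts.
\begin{enumerate}
\item[(F1)] If $\ent_mg^2\le a\cD_m(g)+b\int g^2\D m$ for all $g$, then
$2\CLS(m)\le a+(b+2)\CP(m)$ (Rothaus; \cite[Section~5.1]{BGL14}).
\item[(F2)] A Poincar\'e inequality and a second moment bound give a bound on some
exponential moment of $|y|$. A log-Sobolev inequality gives
$\int e^{s|y|^2}\D m<\infty$ for $s<1/(2\CLS(m))$
\cite[Sections~4.4 and~5.4]{BGL14}.
\item[(F3)] If $U$ is locally Lipschitz, then $\Delta-\nabla U\cdot\nabla$ is
essentially self-adjoint on $C_c^\infty\subset L^2(e^{-U})$ \cite{Wie85}.
\item[(F4)] A closed convex function $G$ has a $Q$-Lipschitz gradient if and only
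if $G^*$ is $1/Q$-strongly convex. In that case
$\ip{\nabla G(f)-\nabla G(f'),f-f'}\ge\|\nabla G(f)-\nabla G(f')\|^2/Q$, and the
range of $\nabla G$ is a dense subset of $\dom G^*$ \cite[Chapters~16 and~18]{BC17}.
\end{enumerate}
The next lemma is a form of the Lyapunov method \cite{BBCG08}.

\begin{lemma}\label{lem:lyap}
Let $m\propto e^{-W}$ on $\R^n$, with $W(0)=0$, $|\nabla W|\le Q|y|$ and
$y\cdot\nabla W\ge2W\ge\alpha|y|^2-b$, where $0<\alpha\le1$ and $b\ge0$. Then
\begin{align}
\int|y|^2g^2\D m&\le\frac4{\alpha^2}\cD_m(g)+\frac{2(n+b)}\alpha\int g^2\D m,
\label{eq:lyap}\\
\ent_mg^2&\le\frac{CQ^2}{\alpha^3}\Bigl(\cD_m(g)+(n+b)\int g^2\D m\Bigr).
\label{eq:crude}
\end{align}
If $\bar r^2\ge4(n+b)/\alpha$ and $m$ conditioned on $\BB_{\bar r}$ has Poincar\'e
constant $C'$, then $\CP(m)\le2C'+2/\alpha$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\int(y\cdot\nabla W-n)g^2\D m=2\int g\,y\cdot\nabla g\D m
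\le\frac\alpha2\int|y|^2g^2\D m+\frac2\alpha\cD_m(g),
\]
which implies \eqref{eq:lyap}. Let $\nu=g^2m$ be a probability measure and
$\Gamma=\mathcal N(0,I/\alpha)$. Then $\log(\Gamma/m)\le Q|y|^2/2+b/2$. The
Gaussian log-Sobolev inequality gives
$\KL(\nu\|\Gamma)\le\frac4\alpha(\cD_m(g)+Q^2\int|y|^2\D\nu)$. Adding these and
using \eqref{eq:lyap} proves \eqref{eq:crude}. For the last claim, center $g$ on
$\BB_{\bar r}$ and bound the integral of $g^2$ outside the ball by $\bar r^{-2}$
times \eqref{eq:lyap}.
\end{proof}

By \eqref{eq:radial}, the lemma applies to $U-U(0)$ and yields
\begin{equation}\label{eq:mu}
\int|x|^2g^2\D\mu\le4\cD_\mu(g)+4NQ\int g^2\D\mu,\qquad
\ent_\mu g^2\le CQ^3\Bigl(\cD_\mu(g)+N\int g^2\D\mu\Bigr).
\end{equation}
Together with (F1), it also shows that $\CLS(\mu)<\infty$ for each fixed $N$.

\section{One-particle estimates}\label{sec:one}

In this section $V$ is a positively $2$-homogeneous function on $\R^d$ with
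$|\nabla V(y)|\le Q|y|$. It may take negative values. Fix $r\ge Q$, and let $S$ be
the centered ball of radius $r^{-3}$. Then $|V|\le1$ on $S$ and
$r^{-Cd}\le|S|\le1$.

\begin{lemma}[Rays]\label{lem:rays}
For every $a\ge0$ and every $g$,
\[
\int_{\BB_r}g^2e^{-V}\le e^ar^{Cd}\Bigl(\int_Sg^2+\int_{\BB_{3r}}|\nabla g|^2e^{-V}\Bigr)
+2e^{-3a}\int_{\BB_{3r}}g^2e^{-V}.
\]
If $V\ge-a$ on $\BB_r$, the last term can be dropped and $\BB_{3r}$ replaced by
$\BB_r$.
\end{lemma}

\begin{proof}
Fix a unit vector $u$ and write $g(s)=g(su)$. The weight
$\omega(s)=s^{d-1}e^{-s^2V(u)}$ is log-concave or increasing. So between two points
$s,s'\in(0,3r]$ it is at least $\min\{\omega(s),\omega(s')\}$. With
$\vartheta=\omega(s)/\omega(s')$, Cauchy--Schwarz gives
\[
g(s)^2\omega(s)\le2\vartheta\,g(s')^2\omega(s')
+6r\max(1,\vartheta)\Bigl|\int_s^{s'}(g')^2\omega\Bigr| .
\]
Let $s\le r$. If $r^2V(u)\ge-a$, average over $s'\in[r^{-3}/2,r^{-3}]$, where
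$\vartheta\le(2r^4)^{d-1}e^{a+1}$. Otherwise average over $s'\in[2r,3r]$, where
$\vartheta\le e^{-3a}$. Now integrate over $s\in[0,r]$ and over $u$. If $V\ge-a$ on
$\BB_r$, only the first case occurs.
\end{proof}

We next use the classical segment argument. With $y_t=ty+(1-t)z$,
\begin{equation}\label{eq:seg}
(g(y)-g(z))^2\le|y-z|^2\int_0^1|\nabla g(y_t)|^2\D t .
\end{equation}
When integrating \eqref{eq:seg} we change variables by $y\mapsto y_t$ for
$t\ge1/2$, and by $z\mapsto y_t$ for $t\le1/2$. Each change costs a factor of at
most $2^d$.

\begin{lemma}[Escape]\label{lem:escape}
There is a universal $C_0\ge1$ with the following property. Let $\bar r\ge3r$, and
let $E\subset\BB_{\bar r}$ be a Borel set such that $V\le1$ on all segments from
$S$ to $E$, $|E|\ge|S|$, and $|S|\,e^{\sup_EV}\le r^{-C_0d}|E|$. Then
\[
\int_{\BB_r}g^2e^{-V}\le r^{Cd}\bar r^2\int_{\BB_{\bar r}}|\nabla g|^2e^{-V}
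+r^{-8}\int_{\BB_{\bar r}}g^2e^{-V}.
\]
\end{lemma}

\begin{proof}
Integrate $g(z)^2\le2g(y)^2+2(g(y)-g(z))^2$ over $z\in S$ and average over
$y\in E$. By \eqref{eq:seg},
\[
\int_Sg^2\le2r^{-C_0d}\int_Eg^2e^{-V}
+C2^d\bar r^2\int_{\BB_{\bar r}}|\nabla g|^2e^{-V}.
\]
Insert this in Lemma~\ref{lem:rays} with $a=3\log r$, and take $C_0$ large.
\end{proof}

\begin{lemma}[Weak Poincar\'e inequality]\label{lem:weak}
For every $g$ there is $c\in\R$ such that
\[
\int_{\BB_r}(g-c)^2e^{-V}\le r^{Cd}\int_{\BB_{3r}}|\nabla g|^2e^{-V}
+r^{-8}\int_{\BB_{3r}}g^2e^{-V}.
\]
If $V\ge0$, then $e^{-V}$ conditioned on $\BB_r$ has Poincar\'e constant at most
$r^{Cd}$.
\end{lemma}

\begin{proof}
Suppose first that $V\ge-C_0d\log r$ on $\BB_r$. Let $c$ be the mean of $g$ on $S$.
Apply the last sentence of Lemma~\ref{lem:rays} to $g-c$, and then the Poincar\'e
inequality for Lebesgue measure on $S$. This also proves the second claim.

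Otherwise $r^2V(u)<-C_0d\log r$ for some unit vector $u$. Let $E=2ru+S$. Segments
from $S$ to $E$ stay within $r^{-3}$ of $[0,2ru]$, so $V\le3Qr^{-2}\le1$ on them.
Also $\sup_EV\le1-4C_0d\log r$. Lemma~\ref{lem:escape} gives the claim with $c=0$.
\end{proof}

For regular potentials the radius need not be raised to the power $d$.

\begin{lemma}\label{lem:star}
Suppose that $V\ge0$ and that $\sqrt V$ is $\sqrt{2Q}$-Lipschitz. Then
\begin{equation}\label{eq:star}
V(ty+(1-t)z)\le tV(y)+1-t\qquad(y\in\R^d,\ z\in S,\ 0\le t\le1).
\end{equation}
For $\bar r\ge1$, the measure $e^{-V}$ conditioned on $\BB_{\bar r}$ has Poincar\'e
constant at most $r^{Cd}\bar r^2(1+\int e^{-V})$.
\end{lemma}

\begin{proof}
We have $\sqrt{V(y_t)}\le\sqrt{V(ty)}+(1-t)=t\sqrt{V(y)}+(1-t)$, and
\eqref{eq:star} follows by convexity of the square. Hence
$e^{-V(y)}\le e^{1-V(y_t)}$ for all $t$, and
$e^{-V(y)}\le e^{-V(y)/2}e^{1-V(y_t)}$ for $t\le1/2$. Multiply \eqref{eq:seg} by
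$e^{-V(y)}$, integrate over $y\in\BB_{\bar r}$, and average over $z\in S$. With $c$
the mean of $g$ on $S$, we get
\[
\int_{\BB_{\bar r}}(g-c)^2e^{-V}\le C2^d\bar r^2
\Bigl(1+\frac1{|S|}\int e^{-V/2}\Bigr)\int_{\BB_{\bar r}}|\nabla g|^2e^{-V}.
\]
Finally, $\int e^{-V/2}=2^{d/2}\int e^{-V}$.
\end{proof}

\section{A localization criterion}\label{sec:loc}

\begin{proposition}\label{prop:loc}
Let $\cC\subset\HH$ be nonempty, closed and convex. Let $0<\alpha\le1$,
$\Lambda\ge Q^d/\alpha$, and $\cK=\{p\in\cP:\dist(p,\cC)\le\alpha/2\}$. Assume:
\begin{enumerate}
\item[(H1)] $j\ge\alpha$ on $\cC$.
\item[(H2)] There is $\bar r$ with $8d/\alpha\le\bar r^2\le\Lambda$ such that, for
all $p\in\cK$, $Z(p)\le\Lambda$ and $\pi_p$ conditioned on $\BB_{\bar r}$ has
Poincar\'e constant at most $\Lambda$.
\item[(H3)] $N\int g^2\D\mu\le\Lambda\cD_\mu(g)$ whenever $g$ vanishes on
$\{x:\dist(p(x),\cC)<\alpha/4\}$.
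\end{enumerate}
If $N\ge\Lambda^C$, then $\CLS(\mu)\le\Lambda^C$.
\end{proposition}

The proof takes up this section. We write $a\lesssim b$ for $a\le\Lambda^Cb$, and we
assume that $N$ exceeds a large enough universal power of $\Lambda$.

\subsection{The modified measure}

We use a quadratic partition of unity, as in the IMS formula \cite{Sim83}. Let
\[
\vartheta(x)=\tfrac\pi2\min\bigl\{1,(4\dist(p(x),\cC)/\alpha-1)_+\bigr\},\qquad
\chi_1=\cos\vartheta,\qquad\chi_2=\sin\vartheta .
\]
Then $\chi_1$ vanishes outside $\Omega=\{x:p(x)\in\cK\}$, and (H3) applies to every
$\chi_2g$. Since $|\nabla\vartheta|\lesssim|x|/N$, \eqref{eq:mu} gives
\begin{equation}\label{eq:ims}
\cD_\mu(\chi_1g)+\cD_\mu(\chi_2g)=\cD_\mu(g)+\int g^2|\nabla\vartheta|^2\D\mu
\lesssim\cD_\mu(g)+\frac1N\int g^2\D\mu .
\end{equation}
Taking $g=1$ and using (H3), we find $\int\chi_2^2\D\mu\le1/2$. Hence
$\mu(\Omega)\ge1/2$, and in particular $\cK$ meets $\dom G^*$. Define
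\[
\tilde G(f)=\sup\{\ip{p,f}-G^*(p):\dist(p,\cC)\le\alpha/2\}.
\]
By (F4), $\tilde G$ is convex, and $\nabla\tilde G$ is $Q$-Lipschitz with values in
$\cK$. Moreover $\tilde G(f)=G(f)$ whenever $\nabla G(f)\in\cK$. Let
$\tilde\mu\propto e^{-\tilde U}$ be the Gibbs measure of $\tilde G$. On $\Omega$ we
have $\tilde\mu=c_\Omega\,\mu$ for a constant $c_\Omega\le2$.

\begin{lemma}\label{lem:conditional}
Each one-particle conditional law $m$ of $\tilde\mu$ satisfies
$\CP(m),\CLS(m)\lesssim1$ and $\int|y|^4e^{\alpha|y|^2/16}\D m\lesssim1$. If $\cL_m$
is its Langevin generator and $h\in C_c^\infty$, then
\begin{equation}\label{eq:weighted}
\int(1+|y|^2)|\nabla h|^2\D m\lesssim\int(\cL_mh)^2\D m .
\end{equation}
\end{lemma}

\begin{proof}
Write $m\propto e^{-W}$. The statements about $W_i$ in
\eqref{eq:cond}--\eqref{eq:radial} hold for $\tilde G$ as well. So for some
$p\in\cK$ we have $W\ge V_p\ge\alpha|y|^2/4$, and $W\le V_p+1$ on $\BB_{\bar r}$.
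Lemma~\ref{lem:lyap} applies with $\alpha/2$ and $b=0$. With (H2) and (F1) it gives
the first two bounds. For the moment bound use
$|y|^4e^{\alpha|y|^2/16}\lesssim e^{V_p/2}$, $\int e^{-V_p/2}\le2^{d/2}\Lambda$ and
$\int e^{-W}\ge(2\pi/Q)^{d/2}$.

For \eqref{eq:weighted}, center $h$ and let $\|\cdot\|$ be the norm of $L^2(m)$. Put
$A=\|\cL_mh\|$ and $X=\||y|\nabla h\|$. The Poincar\'e inequality and
$\|\nabla h\|^2\le\|h\|A$ give $\|h\|+\|\nabla h\|\lesssim A$. Applying
\eqref{eq:lyap} to $h$ and then to $|y|h$ gives $\||y|^2h\|\lesssim X+A$. Therefore
\[
X^2=-\int|y|^2h\,\cL_mh\D m-2\int h\,y\cdot\nabla h\D m\lesssim(X+A)A,
\]
and so $X\lesssim A$.
\end{proof}

\subsection{Functional inequalities for the modified measure}

The next two lemmas follow \cite{Wan24} and \cite{CRW22} respectively. The new
point is that $\phi$ is not Lipschitz.

\begin{lemma}\label{lem:pi}
$\CP(\tilde\mu)\lesssim1$.
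\end{lemma}

\begin{proof}
Let $\cL_i=\Delta_i-\nabla_i\tilde U\cdot\nabla_i$, $\cL=\sum_i\cL_i$ and
$g\in C_c^\infty$. We claim that
\begin{equation}\label{eq:bochner}
\int(\cL g)^2\D\tilde\mu\ge\sum_i\int(\cL_ig)^2\D\tilde\mu
-\frac QN\sum_i\int|x^i|^2|\nabla_ig|^2\D\tilde\mu .
\end{equation}
Suppose first that $\phi$ and $\tilde G$ are smooth. For $i\ne l$, two integrations
by parts give
\[
\int\cL_ig\,\cL_lg\D\tilde\mu=\int\Bigl(\|\nabla_i\nabla_lg\|_{\rm HS}^2
+\frac1N\ip{v_i,\nabla^2\tilde G(f(x))\,v_l}\Bigr)\D\tilde\mu,\qquad
v_i=D\phi(x^i)\nabla_ig .
\]
Since $0\preceq\nabla^2\tilde G\preceq Q$, the sum of the inner products over
$i\ne l$ is at least $-Q\sum_i\|v_i\|^2$. This proves \eqref{eq:bochner}. In
general, project onto finite-dimensional subspaces of $\HH$ and mollify $\phi$ and
$\tilde G$. The bound on $\|D\phi\|$ changes by $o(1)$, the potential converges
locally uniformly, and its gradient converges a.e.\ and locally boundedly. As
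\eqref{eq:bochner} contains no second derivative of $\tilde U$, it passes to the
limit.

Apply \eqref{eq:weighted} conditionally on $x^{-i}$. For large $N$, the last term
of \eqref{eq:bochner} is at most half the preceding one. Using \eqref{eq:weighted}
once more, we get $\cD_{\tilde\mu}(g)\lesssim\int(\cL g)^2\D\tilde\mu$. By (F3) and
the spectral theorem, this is the Poincar\'e inequality.
\end{proof}

\begin{lemma}\label{lem:def}
$\ent_{\tilde\mu}g^2\lesssim\cD_{\tilde\mu}(g)+\int g^2\D\tilde\mu$.
\end{lemma}

\begin{proof}
Let $\nu=g^2\tilde\mu$ be a probability measure. Let $\nu_i$ and $m_i$ be the
conditional laws of $x^i$ given $x^{-i}$ under $\nu$ and $\tilde\mu$. Let $\eta$ be
the one-particle marginal of $\tilde\mu$, and $\gamma$ the standard Gaussian on
$\R^d$. We have
\[
\KL(\nu\|\tilde\mu)=\KL(\nu\|\gamma^{\otimes N})+N\E_\nu\tilde G(f(x))
-\KL(\tilde\mu\|\gamma^{\otimes N})-N\E_{\tilde\mu}\tilde G(f(x)).
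\]
The chain rule and convexity of entropy give
$\KL(\nu\|\gamma^{\otimes N})\le\sum_i\E_\nu\KL(\nu_i\|\gamma)$ and
$\KL(\tilde\mu\|\gamma^{\otimes N})\ge N\KL(\eta\|\gamma)$. With Jensen's
inequality,
\begin{equation}\label{eq:han}
\KL(\nu\|\tilde\mu)\le\sum_i\E_\nu\bigl[\KL(\nu_i\|\gamma)-\KL(\eta\|\gamma)\bigr]
+N\E_\nu\bigl[\tilde G(f(x))-\tilde G(f_\eta)\bigr].
\end{equation}
Put $\Phi_i(y)=N\tilde G(f_i+\phi(y)/N)$ and $\psi(y)=\min\{|y|^4/N,|y|^2\}$. Since
$\nabla\tilde G$ is both bounded and Lipschitz,
\[
\Phi_i(y)-\Phi_i(x^i)\le\ip{\nabla\tilde G(f(x)),\phi(y)-\phi(x^i)}
+2Q\bigl(\psi(y)+\psi(x^i)\bigr).
\]
Integrate against $\eta(\mathrm dy)$, sum over $i$, and use the convexity of
$\tilde G$:
\[
N\bigl[\tilde G(f(x))-\tilde G(f_\eta)\bigr]\le
\sum_i\Bigl[\Phi_i(x^i)-\int\Phi_i\D\eta+2Q\psi(x^i)+2Q\int\psi\D\eta\Bigr].
\]
Since $m_i\propto e^{-\Phi_i}\gamma$, we have
\[
\KL(\nu_i\|\gamma)+\int\Phi_i\D\nu_i-\KL(\eta\|\gamma)-\int\Phi_i\D\eta
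=\KL(\nu_i\|m_i)-\KL(\eta\|m_i).
\]
So \eqref{eq:han} becomes
\[
\KL(\nu\|\tilde\mu)\le\sum_i\E_\nu\Bigl[\KL(\nu_i\|m_i)+2Q\int\psi\D\nu_i\Bigr]
+2QN\int\psi\D\eta .
\]
Let $s=\alpha/16$. The entropy inequality and Lemma~\ref{lem:conditional} give
\[
\int\psi\D\nu_i\le\frac1s\KL(\nu_i\|m_i)+\int\psi e^{s\psi}\D m_i
\lesssim\KL(\nu_i\|m_i)+\frac1N .
\]
Also $\int\psi\D\eta\lesssim1/N$, because $\eta$ is a mixture of conditional laws.
Finally, $\sum_i\E_\nu\KL(\nu_i\|m_i)\lesssim\cD_{\tilde\mu}(g)$ by the conditional
log-Sobolev inequalities.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Given $g$, subtract a constant so that $\int\chi_1g\D\tilde\mu=0$. Since $\tilde\mu$
and $\mu$ are proportional on $\Omega$, Lemma~\ref{lem:pi} gives
$\int\chi_1^2g^2\D\mu\lesssim\cD_\mu(\chi_1g)$. Adding (H3) for $\chi_2g$ and using
\eqref{eq:ims}, we get
$\int g^2\D\mu\lesssim\cD_\mu(g)+N^{-1}\int g^2\D\mu$. For large $N$ this shows
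$\CP(\mu)\lesssim1$.

Next, for any $g$, we have
$\ent_\mu g^2\le\ent_\mu(\chi_1g)^2+\ent_\mu(\chi_2g)^2$. By Lemma~\ref{lem:def},
\[
\ent_\mu(\chi_1g)^2=c_\Omega^{-1}\ent_{\tilde\mu}(\chi_1g)^2
+\log c_\Omega\int\chi_1^2g^2\D\mu\lesssim\cD_\mu(\chi_1g)+\int g^2\D\mu .
\]
By \eqref{eq:mu} and (H3),
\[
\ent_\mu(\chi_2g)^2\lesssim\cD_\mu(\chi_2g)+N\int\chi_2^2g^2\D\mu
\lesssim\cD_\mu(\chi_2g).
\]
With \eqref{eq:ims} this gives $\ent_\mu g^2\lesssim\cD_\mu(g)+\int g^2\D\mu$. We
conclude by (F1).
\end{proof}

\section{Proofs of the main results}

\subsection{The general setting}

\begin{proof}[Proof of Theorem~\ref{thm:general}, upper bound]
Let $\pi=\pi_{p_*}$ be self-consistent. Take $\cC=\{p_*\}$ and
$\alpha=\min(\kappa,1)$, so that $T=Q/\alpha$ and (H1) holds. For $p\in\cK$ we have
$V_p\ge\alpha|y|^2/4$. Hence (H2) holds with $\bar r=\max\{Q,\sqrt{8d/\alpha}\}$ and
$\Lambda=T^{Cd}$, by Lemma~\ref{lem:weak}.

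To prove (H3), let $g$ be as there, with $\nu=g^2\mu$ a probability measure. Put
$\mathsf e=\cD_\mu(g)/N$. We must show that $\mathsf e\ge T^{-Cd}$, so we may assume
$\mathsf e\le1$. Then $\int|x|^2\D\nu\le8NQ$ by \eqref{eq:mu}. For $p\in\cP$ set
\[
h_p=V_p-V_{p_*}-\int(V_p-V_{p_*})\D\pi=\ip{p-p_*,\phi-f_\pi}.
\]
By \eqref{eq:m2}, $|h_p(y)|\le Q|y|^2+2Q^2$. Since $\|p(x)-p_*\|\ge\alpha/4$ holds
$\nu$-a.s., (F4) gives
\begin{equation}\label{eq:mono}
\frac{\alpha^2}{16Q}\le\E_\nu\ip{p(x)-p_*,f(x)-f_\pi}
=\frac1N\sum_i\E_\nu h_{p(x)}(x^i).
\end{equation}
Let $r$ be a large power of $T$, to be fixed at the end, and let $N\ge r^8$. Choose
$\zeta:\R^d\to[0,1]$ equal to $1$ on $\BB_{r/2}$ and to $0$ outside $\BB_r$, with
$|\nabla\zeta|\le2/r$. We split \eqref{eq:mono} according to $1=(1-\zeta)+\zeta$.

\emph{Far particles.} Since $V_{p_*}\ge0$, we have
$h_{p(x)}(x^i)\le\frac12x^i\cdot\nabla_iU+2Q^2$. Integration by parts gives
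\[
\E_\nu\bigl[(1-\zeta(x^i))\,x^i\cdot\nabla_iU\bigr]
\le(d+2)\,\nu(|x^i|\ge r/2)+2\int|g|\,|x^i|\,|\nabla_ig|\D\mu .
\]
By Markov's inequality and Cauchy--Schwarz, the far particles contribute at most
$CQ^3/r^2+C\sqrt{Q\mathsf e}$ to \eqref{eq:mono}.

\emph{Near particles.} By \eqref{eq:cond}, replacing $p(x)$ by $p_i$ in
$\zeta(x^i)h_{p(x)}(x^i)$ costs at most $Qr^4/N$. Fix $x^{-i}$ and write
$h=h_{p_i}$, so that $e^{-V_{p_i}}\propto e^{-h}\pi$. Tilting a measure by $e^{-h}$
lowers the mean of $h$. Therefore
\[
\frac{\int\zeta h\,e^{-V_{p_i}}}{\int\zeta e^{-V_{p_i}}}
\le\frac{\int\zeta h\D\pi}{\int\zeta\D\pi}
=-\frac{\int(1-\zeta)h\D\pi}{\int\zeta\D\pi}\le\frac{T^C}{r^2}.
\]
The last step uses $\int|y|^4\D\pi\le4\alpha^{-2}\int V_{p_*}^2\D\pi\le T^C$. On
$\BB_r$ we have $|h|\le2Qr^2$, and on $\BB_{3r}$ we have
$0\le W_i-V_{p_i}\le11Qr^{-4}\le1$. It follows that
\[
\int\zeta\,(h-\varepsilon)\D m_i\le0\qquad\text{with }\varepsilon=T^C/r^2\le1 .
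\]
By Lemma~\ref{lem:weak}, there is $c$, depending on $x^{-i}$, such that
\[
\int_{\BB_r}(g-c)^2\D m_i\le\Delta_i:=r^{Cd}\int|\nabla_ig|^2\D m_i
+3r^{-8}\int g^2\D m_i .
\]
Writing $g^2=c^2+(g-c)(2g-(g-c))$, we obtain
\[
\int\zeta hg^2\D m_i\le\varepsilon\int g^2\D m_i
+3Qr^2\Bigl(2\Bigl(\Delta_i\int g^2\D m_i\Bigr)^{1/2}+\Delta_i\Bigr).
\]
Integrate over $x^{-i}$ under $\mu$, average over $i$, and use Cauchy--Schwarz. The
near particles contribute at most $T^C/r^2+r^{Cd}\sqrt{\mathsf e}$.

Altogether, $\alpha^2/(16Q)\le T^C/r^2+r^{Cd}\sqrt{\mathsf e}$, where $C$ does not
depend on the choice of $r$. Fixing $r$ as a large universal power of $T$ gives
$\mathsf e\ge T^{-Cd}$. Proposition~\ref{prop:loc} now yields the upper bound. The
supremum over all $N$ is finite because each $\CLS(\mu)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, lower bounds]
Suppose that $\CP(\mu)\le A$ along a subsequence of $N$. By \eqref{eq:mu} and (F2),
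the laws of $x^1$ have a uniformly bounded exponential moment. Along a further
subsequence they converge, weakly and with all moments, to a measure $\pi$ with
exponential tails. The Poincar\'e inequality, applied to the coordinates of $f(x)$
in an orthonormal basis, gives $\E_\mu\|f(x)-\E_\mu f(x)\|^2\le4AQd/N$. So
$f_1\to f_\pi$ in probability. By \eqref{eq:cond}, $W_1\to V_p$ locally uniformly
in probability, where $p=\nabla G(f_\pi)$.

For $\psi_1,\psi_2\in C_c(\R^d)$, conditioning on $x^{-1}$ shows that
\[
\E_\mu\Bigl[\psi_1(x^1)\int\psi_2e^{-W_1}\Bigr]
=\E_\mu\Bigl[\psi_2(x^1)\int\psi_1e^{-W_1}\Bigr].
\]
The inner integrals are bounded, so we may pass to the limit. We find
$\pi\propto e^{-V_p}$, that is, $\pi$ is self-consistent.

If $V_p(u)=0$ for a unit vector $u$, then for $s\ge1$ we have $V_p\le2$ on the ball
of radius $1/(Qs)$ around $su$. This ball has $\pi$-mass of order at least
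$s^{-d}$, which contradicts the exponential tails. Hence $\kappa>0$, proving the
first assertion of the theorem.

If $\CLS(\mu)\le A$ along the subsequence, then $\CP(\mu)\le A$, and the limit
satisfies $\CLS(\pi)\le A$. Since $\int e^{s|y|^2}\D\pi=\infty$ for $s>\kappa/2$,
(F2) forces $A\ge1/\kappa$.
\end{proof}

\subsection{The polynomial bound}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, upper bound]
In normalized variables, Assumption~\ref{as:kink} says that
$(V_p+j(p)_-|y|^2/2)^{1/2}$ is $\sqrt Q$-Lipschitz for $p$ in the range of
$\nabla G$. By continuity this holds for all $p\in\cP$. Let $C_1\ge1$ be a
universal constant to be chosen, and set
\[
Z_0=Q^{C_1d},\qquad\alpha=Z_0^{-2},\qquad r=2Q,\qquad\bar r^2=8d/\alpha,\qquad
\cC=\{p:j(p)\ge\alpha,\ Z(p)\le Z_0\}.
\]
The set $\cC$ is closed and convex, contains $0$, and satisfies (H1). If $p\in\cK$
and $p'$ is its projection on $\cC$, then $V_p\ge V_{p'}/2$, so
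$Z(p)\le2^{d/2}Z_0$. Lemma~\ref{lem:star} gives (H2) with $\Lambda=Q^{Cd}$.

Now let $p\in\cP\setminus\cC$, and define
\[
\hat V=V_p+(\alpha-j(p))_+\frac{|y|^2}2,\qquad E=\{\hat V\le1\}\subset\BB_{\bar r}.
\]
The function $\hat V$ is obtained from $V_p+j(p)_-|y|^2/2$ by adding $s|y|^2/2$
with $0\le s\le1$. So its square root is $\sqrt{2Q}$-Lipschitz. By \eqref{eq:star},
$E$ contains $S$ and all segments from $S$ to $E$, and $V_p\le\hat V\le1$ on $E$.
We bound $|E|$ from below in two cases.
\begin{itemize}
\item If $j(p)\ge\alpha$, then $\hat V=V_p$ and $Z(p)>Z_0$. By homogeneity,
$|E|=Z(p)/\Gamma(1+d/2)$.
\item If $j(p)<\alpha$, then $E$ contains a point at distance
$\sqrt{2/\alpha}\ge Z_0$ from the origin. So it contains the cone joining this
point to $S$.
\end{itemize}
In both cases $|E|\ge Q^{-Cd}Z_0$, with $C$ independent of $C_1$. We fix $C_1$ so
large that Lemma~\ref{lem:escape} applies to $V_p$ and $E$.

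Let $N\ge Q\bar r^4$. By \eqref{eq:cond}, $0\le W_i-V_{p_i}\le1$ on $\BB_{\bar r}$.
Hence, whenever $p_i\notin\cC$,
\begin{equation}\label{eq:leak}
\int_{\BB_r}g^2\D m_i\le Q^{Cd}\int|\nabla_ig|^2\D m_i+\frac18\int g^2\D m_i .
\end{equation}
Let $g$ be as in (H3). If $g(x)\ne0$ and $|x^i|\le r$, then
$\|p(x)-p_i\|<\alpha/4$ and so $p_i\notin\cC$. Thus for $p_i\in\cC$ the left side
of \eqref{eq:leak} vanishes, and \eqref{eq:leak} holds for every $x^{-i}$. Now
$N\le\#\{i:|x^i|\le r\}+|x|^2/r^2$. Integrating against $g^2\mu$ and using
\eqref{eq:leak}, \eqref{eq:mu} and $r^2\ge16Q$, we get
\[
N\int g^2\D\mu\le Q^{Cd}\cD_\mu(g)+\Bigl(\frac18+\frac14\Bigr)N\int g^2\D\mu .
\]
This is (H3), and Proposition~\ref{prop:loc} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, lower bound]
We work in the original variables, with $\tau<1$. Let $\HH=\R$ and
$\phi(\theta)=|\theta|^2\varphi(\theta_1/|\theta|)$. Here $\varphi$ is smooth and
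even with values in $[0,1]$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$
outside $[-\frac34,\frac34]$. Let $R=0$ on $[d+1,\infty)$, and let $R'$ be
continuous, equal to $\tau-1$ on $(-\infty,d]$, and affine on $[d,d+1]$. By
Remark~\ref{rk:smooth}, all assumptions hold with the stated bounds.

Let $\eta\propto e^{-\Sigma}$, where
$\Sigma=(|\theta|^2-(1-\tau)\phi)/\tau\ge|\theta|^2$. Then
$\int\phi\D\eta\le\int\Sigma\D\eta=d/2$. The density of $\mu^{1:N}$ with respect to
$\eta^{\otimes N}$ is proportional to a function bounded by $1$ and equal to $1$
where $N^{-1}\sum_i\phi(\theta^i)\le d$. By Markov's inequality,
$\mu^{1:N}\le2\eta^{\otimes N}$.

We have $\Sigma=|\theta|^2$ on a fixed cone. On the strip
$\{|\theta_1|\le\sqrt\tau\}$ we have $\Sigma=|\theta|^2/\tau$ outside
$\BB_{2\sqrt\tau}$. So the strip has $\eta$-mass at most $C_d\tau^{d/2}$. Let $g$
be $\theta^1_1/\sqrt\tau$ clipped to $[-1,1]$. It has mean zero by symmetry,
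variance at least $1/2$ for small $\tau$, and Dirichlet energy at most
$2C_d\tau^{d/2-1}$.
\end{proof}

\subsection{ReLU networks}

To bound $\kappa$ from below we use convex duality.

\begin{lemma}\label{lem:dual}
There is $p\in\cP$ such that
\[
Z(p)\le e^{G(0)}Z(0),\qquad\int|y|^2\D\pi_p\le2Q,\qquad Z(p)\le Q^{Cd}.
\]
If $j(p)>0$, then $\pi_p$ is self-consistent, and so $\kappa=j(p)$.
\end{lemma}

\begin{proof}
We have $G^*\ge-G(0)$ and $G^*(0)\le0$. The function $G^*+\log Z$ is convex, lower
semicontinuous, bounded below, finite at $0$, and has bounded domain. Let $p$ be a
minimizer. Comparison with $(1-t)p$ gives $Z((1-t)p)\ge e^{-tG(0)}Z(p)$ for
$0<t\le1$. The case $t=1$ is the first bound.

With $\psi=|y|^2/2-V_p$, the same comparison implies
$\int t^{-1}(1-e^{-t\psi})\D\pi_p\le G(0)$. The integrand is integrable at $t=1$
and increases to $\psi$ as $t\downarrow0$. So $\int\psi\D\pi_p\le G(0)$, which
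gives the second bound. The differential entropy of $\pi_p$ is $d/2+\log Z(p)$. It
is at most that of a Gaussian with the same second moment, which gives the third
bound.

If $j(p)>0$, then $\log Z$ is differentiable at $p$ with gradient $-f_{\pi_p}$.
Hence $f_{\pi_p}\in\partial G^*(p)$, that is, $p=\nabla G(f_{\pi_p})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relu}]
(a) In the original variables, $h(a,w)=a\,q(w)$ with
$q(w)=\int\ell'(f(z),z)(w\cdot\xi)_+\,P(\mathrm dz)$. The function $q$ is
$1$-homogeneous and $B$-Lipschitz, and for $w\ne0$,
\[
|\nabla q(w)-\nabla q(w')|\le B\,P(|w\cdot\xi|\le|w-w'|)\le BM|w-w'|/|w| .
\]
Let $\psi=h+c|\theta|^2$. Since $|q(w)|\le2c|w|$ and $2c\le B+\lambda$, we have
$\psi\ge c(|a|-|w|)^2$ and $|\nabla\psi|\le(2B+\lambda)|\theta|$.

If $|w|\le|a|/2$, then $\psi\ge\lambda|\theta|^2/10$, and so
$|\nabla\psi|^2\le10(2B+\lambda)^2\psi/\lambda$. If $|w|>|a|/2$, then $\nabla\psi$
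is $K_1$-Lipschitz on the ball of radius $|\theta|/5$ around $\theta$, where
$K_1=C(B+\lambda+BM)$. For $C$ large this ball contains
$\theta-\nabla\psi(\theta)/K_1$, where $\psi$ is nonnegative. Hence
$|\nabla\psi(\theta)|^2\le2K_1\psi(\theta)$. The two bounds give
Assumption~\ref{as:kink}.

(b) Let $p$ be given by Lemma~\ref{lem:dual}, and write $j=j(p)\ge0$. In normalized
variables, $V_p(a,w)=(a^2+|w|^2)/2+a\,q(w)$, where $q$ is $1$-homogeneous and
$(B/\lambda)$-Lipschitz, and $j=1-\max_{|w|=1}|q(w)|$. Changing the sign of $a$ if
needed, choose a unit vector $\hat w$ with $q(\hat w)=j-1$. For $a,s\ge0$ and
$w=s\hat w+v$ with $v\perp\hat w$,
\[
V_p\le\tfrac12(a-s)^2+jas+\tfrac12|v|^2+Qa|v| .
\]
This is at most $5$ when $1\le s\le j^{-1/2}$, $|a-s|\le1$ and $|v|\le1/(Qs)$. For
$k\le4$, Lemma~\ref{lem:dual} therefore gives
\[
\int_1^{j^{-1/2}}s^{3-k}\D s\le Q^C\int|y|^2e^{-V_p}\le Q^C,
\]
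where the upper limit is infinite if $j=0$. So $j>0$ for $k\le4$, and $j\ge Q^{-C}$
for $k\le3$. Now apply Theorem~\ref{thm:general}.

(c) Keep this notation. For standard Gaussian $(a,w)$, symmetry in $a$ gives
\[
Z(p)/Z(0)=\E\cosh(a\,q(w))\ge1+\tfrac12\E\,q(w)^2 .
\]
If $j\le1/2$, then $|q(\hat w)|\ge1/2$, so the right side exceeds a constant larger
than $1$ that depends only on $k$ and $B/\lambda$. For large $\tau$ this
contradicts $Z(p)/Z(0)\le e^{R(0)/\tau}$. Hence $\kappa>1/2$.

(d) It suffices to treat $k=5$, because unused input coordinates contribute an
independent Gaussian factor to $\mu^{1:N}$. Give weight $3/4$ to the input $e_1$
with label $+1$. Give weight $1/32$ to each of $\pm e_2,\dots,\pm e_5$ with label
$-1$. By Theorem~\ref{thm:general}, it is enough to show that no self-consistent
$\pi$ exists for small $\tau$.

Suppose that one exists for some $\tau\le1$, and let $f=f_\pi$. In the original
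variables,
\[
\delta\cF(\pi,\theta)=\frac{|\theta|^2}8-s\,a(w_1)_+
+a\sum_{l=2}^5\sum_\pm c_l^\pm(\pm w_l)_+,\qquad
s=\frac{3/4}{1+e^{f(e_1)}},\quad c_l^\pm=\frac{1/32}{1+e^{-f(\pm e_l)}} .
\]
Integrability of $\pi$ forces $\delta\cF(\pi,\cdot)\ge0$, and so $s\le1/4$. By
\eqref{eq:m2}, $\int|\theta|^2\D\pi\le C$. So $|f|\le C$ on the data, and all
$c_l^\pm$ exceed a universal $c>0$. With $w'=(w_2,\dots,w_5)$ it follows that
\[
\delta\cF(\pi,\theta)\ge
\begin{cases}
|\theta|^2/16,&a\le0,\\
(a-|w_1|)^2/8+|w'|^2/8+c\,a|w'|,&a>0 .
\end{cases}
\]
Integrating first over $w'\in\R^4$ and $w_1$, we obtain
\[
\int|\theta|^2e^{-\delta\cF(\pi,\theta)}\D\theta
\le C+C\int_0^\infty(1+a)^{2-4}\D a\le C .
\]
Also $\int e^{-\delta\cF(\pi,\theta)}\D\theta\ge1/C$. By homogeneity,
$\int|\theta|^2\D\pi\le C\tau$. Hence $f(e_1)=O(\tau)$ and $s=3/8+O(\tau)$. For
small $\tau$ this contradicts $s\le1/4$.
\end{proof}

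\end{document}
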